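\documentclass[12pt]{amsart}
\def\div{\operatorname{div}}
\def\R{\mathbb{R}}
\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of a degenerate singularity]{A short
construction of a degenerate singularity in the high activation energy
limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification.\/} Primary 35R35,
Secondary 35J60.}

\begin{abstract}
We study the limit $\epsilon\to0$ in the combustion equation
$$\Delta u_\epsilon=\beta_\epsilon(u_\epsilon).$$
Weiss and Zhang showed that in the plane a limit $u$ can have a
{\em degenerate} free boundary point $x^0$, that is, one at which
$u(x^0+r\cdot)/r\to0$ as $r\to0$.

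We give a short proof that uses only Schauder's fixed point theorem and
textbook facts about the Laplacian. Its core is one differential
inequality for the smooth solutions $u_\epsilon$, applied with two values
of a parameter. The resulting example is non-negative, and the degenerate
point is its center of symmetry.
\end{abstract}
\maketitle

\section{Introduction}
Let $\beta:\R\to\R$ be a Lipschitz function which is positive on $(0,1)$,
vanishes elsewhere, and has integral $1/2$. Put
$\beta_\epsilon(s)=\epsilon^{-1}\beta(s/\epsilon)$. The subject of this
note is the equation
\begin{equation}\label{E}
\Delta u_\epsilon=\beta_\epsilon(u_\epsilon),
\end{equation}
a model for flames whose activation energy is of order $1/\epsilon$
(see \cite{BCN}).

Limits $u$ of solutions as $\epsilon\to0$ solve the Bernoulli free
boundary problem in a weak sense. Energy minimizers of that problem grow
linearly away from each free boundary point \cite{AC}, and so do stable
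solutions \cite{KaW}. In response to a question of J.-M. Roquejoffre,
G.S. Weiss and G. Zhang \cite[Theorem A]{WZ} proved that limits of
\eqref{E} need not do so. We prove their theorem in the following slightly
stronger form.

\begin{thma}
There are $\epsilon_k\to0$ and uniformly bounded solutions
$u_{\epsilon_k}$ of \eqref{E} in $B_1(0)\subset\R^2$ which converge
uniformly to a function $u$ such that $0\in\partial\{u>0\}$ and
$$\lim_{r\to0}\frac{u(rx)}{r}=0\quad\textrm{for every }x\in\R^2.$$
For any given integer $m\ge3$, the solutions can be taken non-negative and
invariant under rotation by $2\pi/m$.
\end{thma}

The proof in \cite{WZ}, which is the only earlier one we know, works with
the limit problem. It imports Caffarelli's two-phase Lipschitz estimate
\cite{Caffarelli}, Gurevich's boundary estimate \cite{Gurevich} and Weiss's
monotonicity formula \cite{Weiss}. It then establishes strong
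$W^{1,2}$-convergence of the solutions and of their blow-ups, shows that
the potential energy density converges to a characteristic function, and
passes to the limit in the domain variation identity. At the end there are
two cases, because the limit might vanish near the origin.

Here we work at fixed $\epsilon$ with a family of monotone quantities
$\Phi_\kappa$, $\kappa\ge1$. For large $\kappa$, our boundary data make
$\Phi_\kappa$ negative on the outer circle, uniformly in $\epsilon$. It is
then negative on all smaller circles, so the limit cannot vanish near the
origin. For $\kappa=1$ we find that blow-ups are homogeneous, and symmetry
forces them to be zero. No boundary estimate, strong convergence, limit of
the potential energy or case distinction is needed. As our solutions are
non-negative, their Lipschitz bound follows from Harnack's inequality.

Several ideas are borrowed. Prescribing the value at the center of a
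symmetric solution by a fixed point argument is due to J. Andersson and
Weiss \cite{AW}, and is also the starting point of \cite{WZ}; we adjust the
boundary data by a factor instead of an additive constant. From \cite{WZ}
we also take the use of symmetry on blow-ups and the observation that every
circle about the origin meets $\{u_\epsilon\ge\epsilon\}$. Proposition
\ref{lip} is a classical estimate going back to \cite{BCN}. The quantity
$\Phi_1$ is a variant of the one in \cite{Weiss}. Weiss-type formulas with
a free homogeneity $\kappa$ appear in work of N. Garofalo and A. Petrosyan
\cite{GP}, and Z. Li \cite[Section 2.1]{Li} explains how a large $\kappa$
gives unique continuation for harmonic functions. The counterpart for the
limit problem is the frequency formula at points of highest density in
\cite{VW,KrW}. What we add is the use of the whole family before passing to
the limit, together with the bound \eqref{upper}, which controls
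$\Phi_\kappa$ by Dirichlet data alone.

\section{Notation}
We write $B_r(x)\subset\R^2$ for the open disk, $B_r=B_r(0)$, and
$\mathcal{H}^1$ for arc length. In polar coordinates $(r,\theta)$, the
subscripts in $v_r$ and $v_\theta$ are derivatives, and
$\int\cdots d\theta$ is the integral over $[0,2\pi]$ at fixed $r$.

Fix $m\ge3$, and call a function {\em symmetric} if it is invariant under
rotation by $2\pi/m$. Fix also a smooth $2\pi/m$-periodic function
$g(\theta)\ge0$ which has mean value $1$ and {\em vanishes on some
interval}. The letters $c,C,L$ denote positive constants that depend only
on $\beta$ and $g$. Throughout, $0<\epsilon<1$.

We use two standard facts (see \cite{GT}). First, if $q\ge0$ is harmonic in
$B_d(x)$, then Harnack's inequality gives
\begin{equation}\label{harnack}
q(z)\ge\frac{d-|z-x|}{d+|z-x|}\,q(x)\quad\textrm{in }B_d(x),
\qquad|\nabla q(x)|\le\frac2d\,q(x).
\end{equation}
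Second, in a disk $B$ let $Gf$ be the solution of $-\Delta Gf=f$ with zero
boundary values. Then $G$ preserves non-negativity, is bounded from
$C(\bar B)$ to $C^1(\bar B)$, and maps Lipschitz functions into
$C^2(\bar B)$.

\section{Construction of $\epsilon$-solutions}
\begin{prop}\label{exist}
For each $\epsilon$ there are a number $\lambda_\epsilon>0$ and a symmetric
solution $u_\epsilon\in C^2(\bar B_3)$ of \eqref{E} such that
$$u_\epsilon\ge0,\qquad u_\epsilon(0)=\epsilon,\qquad
u_\epsilon=\lambda_\epsilon g\quad\textrm{on }\partial B_3.$$
\end{prop}
\begin{proof}
Let $h$ be the harmonic function in $B_3$ with boundary values $g$, so that
$h(0)=1$. On the Banach space of symmetric functions in $C(\bar B_3)$
define
$$Tv=\lambda(v)\,h-G[\beta_\epsilon(v)],\qquad
\lambda(v)=\epsilon+G[\beta_\epsilon(v)](0)>0.$$
Since $\beta_\epsilon$ is bounded and Lipschitz, $T$ is a continuous map of
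this space into itself with relatively compact range. By Schauder's theorem
\cite[Corollary 11.2]{GT} such a map has a fixed point $u_\epsilon$. It
lies in $C^1(\bar B_3)$, so $\beta_\epsilon(u_\epsilon)$ is Lipschitz and
$u_\epsilon\in C^2(\bar B_3)$. The equation, the value at $0$ and the
boundary values can be read off from $u_\epsilon=Tu_\epsilon$. Finally,
$u_\epsilon$ is harmonic in $\{u_\epsilon<0\}$ and non-negative on
$\partial B_3$, so $u_\epsilon\ge0$ by the minimum principle.
\end{proof}
No bound on $\lambda_\epsilon$, from above or from below, will be needed.

\section{Convergence}
\begin{prop}\label{lip}
There is a constant $L$ such that $|\nabla u_\epsilon|\le L$ in $\bar B_1$
for all $\epsilon$.
\end{prop}
\begin{proof}
First let $y\in\bar B_2$ satisfy $u_\epsilon(y)\le\epsilon$. The function
$w(z)=u_\epsilon(y+\epsilon z)/\epsilon\ge0$ solves $\Delta w=\beta(w)$ in
$B_1$, and $w(0)\le1$. Thus $w+G[\beta(w)]$ is non-negative and harmonic in
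$B_1$, while $\|G[\beta(w)]\|_{C^1(\bar B_1)}\le C$. By \eqref{harnack},
$|\nabla u_\epsilon(y)|=|\nabla w(0)|\le C$.

Now let $x\in\bar B_1$ satisfy $u_\epsilon(x)>\epsilon$, and let $y$ be a
point of $\{u_\epsilon\le\epsilon\}$ nearest to $x$. Since
$u_\epsilon(0)=\epsilon$, we have $d:=|x-y|\le1$ and $y\in\bar B_2$. The
function $q=u_\epsilon-\epsilon$ is positive and harmonic in $B_d(x)$, and
$q(y)=0$. Letting $z\to y$ along the radius in \eqref{harnack} gives
$q(x)/(2d)\le|\nabla u_\epsilon(y)|$. Hence
$|\nabla u_\epsilon(x)|\le2q(x)/d\le4|\nabla u_\epsilon(y)|\le C$.
\end{proof}

In particular
\begin{equation}\label{growth}
0\le u_\epsilon(x)\le\epsilon+L|x|\quad\textrm{in }\bar B_1.
\end{equation}
By the Arzel\`a--Ascoli theorem we may fix $\epsilon_k\to0$ such that
$u_{\epsilon_k}\to u$ uniformly in $\bar B_1$. The gradients, being
bounded, converge weakly in $L^2(B_1)$. The limit $u$ is non-negative,
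symmetric and $L$-Lipschitz, and $u(0)=0$. It is harmonic in $\{u>0\}$,
because near any point of this set $u_{\epsilon_k}>\epsilon_k$ for large
$k$.

\section{Monotonicity formula}
Let $F(s)=2\int_s^\infty\beta_\epsilon(t)\,dt$. Then $0\le F\le1$,
$F(0)=1$, $F=0$ on $[\epsilon,\infty)$, and $F'=-2\beta_\epsilon$. Given a
solution $v$ of \eqref{E}, we set
$$E(r)=\int_{B_r}F(v)\,dx,\qquad
\Phi_\kappa(r)=r^{-2\kappa}\left(\int(rvv_r-\kappa v^2)\,d\theta
-E(r)\right).$$

\begin{prop}\label{mono}
Let $v\in C^2(\bar B_R)$ solve \eqref{E}, and let $\kappa\ge1$. Then for
$0<r\le R$,
\begin{align}
r^{2\kappa+1}\Phi_\kappa'(r)&\ge2\int(rv_r-\kappa v)^2\,d\theta,
\label{deriv}\\
2r^{2\kappa}\Phi_\kappa(r)&\le
\int\left(v_\theta^2-(2\kappa-1)v^2-r^2F(v)\right)d\theta.\label{upper}
\end{align}
\end{prop}
\begin{proof}
The equation gives
$$\div\left((|\nabla v|^2-F(v))\,x-2(x\cdot\nabla v)\nabla v\right)
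=-2F(v).$$
Integrating over $B_r$ and noting that $rE'=\int r^2F(v)\,d\theta$, we
obtain the Pohozaev identity
\begin{equation}\label{poh}
\int v_\theta^2\,d\theta-rE'=\int r^2v_r^2\,d\theta-2E.
\end{equation}
Together with $2rvv_r\le r^2v_r^2+v^2$, this proves \eqref{upper}.

Next, $r(rv_r)_r=r^2\Delta v-v_{\theta\theta}$ and
$v\Delta v=v\beta_\epsilon(v)\ge0$. Integration by parts in $\theta$ and
\eqref{poh} therefore yield
$$r\frac{d}{dr}\left(\int rvv_r\,d\theta-E\right)
\ge\int(r^2v_r^2+v_\theta^2)\,d\theta-rE'
=2\int r^2v_r^2\,d\theta-2E.$$
Consequently
$$r^{2\kappa+1}\Phi_\kappa'
\ge\int\left(2r^2v_r^2-4\kappa rvv_r+2\kappa^2v^2\right)d\theta
+2(\kappa-1)E,$$
and \eqref{deriv} follows because $E\ge0$.
\end{proof}

\section{Existence of a Degenerate Free Boundary Point}
We apply Proposition \ref{mono} to $v=u_\epsilon$ twice, first with a large
$\kappa$ and then with $\kappa=1$.

\begin{lem}\label{lower}
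There are $\kappa\ge1$ and $c>0$ such that
$\sup_{B_{2r}}u\ge cr^{2\kappa}$ for $0<r\le1/2$.
\end{lem}
\begin{proof}
Fix $\kappa\ge1$ with $\int(g')^2\,d\theta\le(2\kappa-1)\int g^2\,d\theta$.
On $\partial B_3$ we have $v=\lambda_\epsilon g$, and $F(v)=1$ on the arc
where $g$ vanishes. So \eqref{upper} gives $\Phi_\kappa(3)\le-c$, whatever
the value of $\lambda_\epsilon$. By \eqref{deriv}, $\Phi_\kappa(r)\le-c$
for all $r\le3$, that is,
\begin{equation}\label{neg}
cr^{2\kappa}\le\int(\kappa v^2-rvv_r)\,d\theta+E(r).
\end{equation}
Let $r\le1/2$ and $M=\sup_{B_{2r}}v$. By Proposition \ref{lip} and
\eqref{growth}, the integral in \eqref{neg} is at most $CM$.

It remains to bound $E(r)$. Since $v$ is subharmonic and $v(0)=\epsilon$,
each circle $\partial B_s$ contains a point where $v\ge\epsilon$, and there
$F(v)=0$. Moreover $|\nabla(F(v))|=2|\nabla v|\Delta v\le2L\Delta v$ in
$B_1$. Hence
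$$\max_{\partial B_s}F(v)\le2L\int_{\partial B_s}\Delta v\,d\mathcal{H}^1
\quad\textrm{for }0<s\le r.$$
Multiply by $2\pi s\le\pi$ and integrate in $s$. With a cut-off function
$0\le\eta\in C_0^\infty(B_{2r})$ such that $\eta=1$ in $B_r$ and
$|\Delta\eta|\le Cr^{-2}$, we get
$$E(r)\le2\pi L\int_{B_{2r}}\eta\,\Delta v\,dx
=2\pi L\int_{B_{2r}}v\,\Delta\eta\,dx\le CM.$$
Thus $cr^{2\kappa}\le C\sup_{B_{2r}}u_\epsilon$, and we let
$\epsilon=\epsilon_k\to0$.
\end{proof}

\begin{lem}\label{finite}
We have $\int_{B_1}|x|^{-4}(x\cdot\nabla u-u)^2\,dx<\infty$.
\end{lem}
\begin{proof}
Proposition \ref{lip}, \eqref{growth} and $0\le E(r)\le\pi r^2$ show that
$|\Phi_1(r)|\le C$ for $\epsilon\le r\le1$. So by \eqref{deriv}, for
$\epsilon\le\delta<1$,
$$2\int_{B_1\setminus B_\delta}|x|^{-4}
(x\cdot\nabla u_\epsilon-u_\epsilon)^2\,dx
\le\Phi_1(1)-\Phi_1(\delta)\le C.$$
Let $\epsilon=\epsilon_k\to0$, using weak lower semicontinuity of the
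$L^2$-norm, and then let $\delta\to0$.
\end{proof}

The next statement completes the proof of Theorem A.

\begin{thm}\label{main}
The origin belongs to $\partial\{u>0\}$, and $u(\rho\,\cdot)/\rho\to0$
locally uniformly in $\R^2$ as $\rho\searrow0$.
\end{thm}
\begin{proof}
The first claim follows from $u(0)=0$ and Lemma \ref{lower}.

The functions $u(\rho\,\cdot)/\rho$ are $L$-Lipschitz and vanish at $0$.
It therefore suffices to show that each locally uniform limit $U$ along a
sequence $\rho_j\to0$ is zero. Such a limit is Lipschitz, non-negative,
symmetric, and harmonic in $\{U>0\}$. By weak lower semicontinuity, scaling
and Lemma \ref{finite}, for all $0<\delta<R$,
$$\int_{B_R\setminus B_\delta}\frac{(x\cdot\nabla U-U)^2}{|x|^4}\,dx
\le\lim_{j\to\infty}\int_{B_{R\rho_j}}
\frac{(x\cdot\nabla u-u)^2}{|x|^4}\,dx=0.$$
Hence $U=r\varphi(\theta)$, where $\varphi\ge0$ has period $2\pi/m$ and
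$\varphi''+\varphi=0$ in $\{\varphi>0\}$. If $\varphi$ had a positive
maximum, say at $\theta_0$, then
$$\varphi(\theta)=\varphi(\theta_0)\cos(\theta-\theta_0)
\quad\textrm{for }|\theta-\theta_0|\le\pi/2.$$
So $\varphi$ would have two consecutive zeros at distance $\pi$, which is
impossible since $2\pi/m<\pi$. Thus $U\equiv0$.
\end{proof}

\begin{remarks}
The argument also applies to the symmetric solutions $v_\epsilon$
constructed in \cite{WZ}, which may change sign. They are uniformly bounded
in $B_1$, with $v_\epsilon(0)=\epsilon$ and $v_\epsilon=f+c_\epsilon$ on
$\partial B_1$, for a fixed non-constant $f\in C^2$ and constants
$c_\epsilon$. Proposition \ref{lip} is then replaced by the theorem of
\cite{Caffarelli} that uniformly bounded solutions of \eqref{E} are locally
uniformly Lipschitz. Since $\int(f+c_\epsilon)^2\,d\theta$ is bounded away
from zero, \eqref{upper} gives $\Phi_\kappa(1)\le-1$ for a large $\kappa$
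independent of $\epsilon$. The proof of Lemma \ref{lower}, with
$M=\sup_{B_{2r}}|v_\epsilon|$, shows that the limit $v_0$ vanishes
identically in no neighborhood of $0$. As $v_0$ is subharmonic and
$v_0(0)=0$, it follows that $0\in\partial\{v_0>0\}$. Degeneracy follows as
above, with the last step applied to both $\varphi$ and $-\varphi$. This
recovers \cite[Theorem 6.4]{WZ} with $x^0=0$, a refinement announced
without proof in \cite[Remark 6.5]{WZ}.
\end{remarks}

\end{document}
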